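\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill{\bf Q.E.D.}\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
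\newcommand{\cL}{\mathcal L}
\newcommand{\LC}{{\mathcal L}_{\mathbb C}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Lag}{\operatorname{Lag}}
\newcommand{\gr}{\operatorname{graph}}

\begin{document}

\title{\bf A local model for the variety of\\ Lagrangian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Evens and Lu that the irreducible
components of the variety $\cL$ of Lagrangian subalgebras of a complex
semisimple Lie algebra are smooth bundles over generalized flag varieties,
together with their description of the fibers and their list of the
components. We show that $\cL$ is locally the product of an affine space and
an explicit variety of pairs of matrices, and we read the theorem off the
equations of the latter. Karolinsky's classification of Lagrangian subalgebras
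and the smoothness of the De Concini--Procesi compactification, on which the
earlier proofs rest, are obtained as by-products.
\end{abstract}

\section{Introduction}

Let $G$ be the adjoint group of a complex semisimple Lie algebra $\fg$ of
dimension $n$, and let $\kappa$ be the Killing form. The {\it Lagrangian
subalgebras} of $\fg$ are its $n$-dimensional real subalgebras on which
${\rm Im}\,\kappa$ vanishes. They form an algebraic subset $\cL$ of a real
Grassmannian. Interest in $\cL$ goes back to Drinfeld \cite{Dr}, whose work
attaches a point of $\cL$ to each point of a Poisson homogeneous space of the
compact form of $G$.

In this paper we give a new proof of the main geometric theorem about $\cL$,
which is due to Evens and Lu \cite{EL1}. (Their construction of a Poisson
structure on $\cL$ is independent of this theorem, and we do not discuss it.)

To state the theorem, let $\Gamma$ be the set of simple roots. For
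$S\subset\Gamma$, let $P_S$ be the standard parabolic subgroup of type $S$, let
$G_S$ be the adjoint group of its Levi factor, and put $z=|\Gamma|-|S|$. A
{\it Lagrangian datum} is a triple $(S,\epsilon,d)$, where $d:S\to S$ preserves
inner products, $d^2={\rm id}$, and $\epsilon=\pm1$, with $\epsilon=1$ if $z=0$.
It is {\it inessential} if $z=1$, $\epsilon=1$, and $d$ extends to an
automorphism of the Dynkin diagram of $\fg$. All other data are {\it essential}.
The involution $d$ gives a real structure on the De Concini--Procesi
compactification of $G_S$, whose set of real points we denote by $Z_{d,\R}$
(see Definition \ref{dfn-Z}). Let $O^\epsilon(z)$ be the set of real orthogonal
$z\times z$ matrices of determinant $\epsilon$. It is a homogeneous space of
$SO(z)$.

\begin{thm}[Evens--Lu]
\label{thm-main}
To the Lagrangian data correspond distinct $G$-stable algebraic subsets
$\cX(S,\epsilon,d)$ of $\cL$ with the following properties.

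1) $\cX(S,\epsilon,d)$ is irreducible, smooth and connected, of dimension
$n+z(z-3)/2$.

2) $\cX(S,\epsilon,d)$ is a $G$-equivariant fiber bundle over $G/P_S$ with fiber
$Z_{d,\R}\times O^\epsilon(z)$.

3) The irreducible components of $\cL$ are exactly the sets
$\cX(S,\epsilon,d)$ with $(S,\epsilon,d)$ essential.
\end{thm}

This is Theorem 1.2 of \cite{EL1}, in the precise form given in Section 6 of
that paper. The proof there begins with Karolinsky's classification of
Lagrangian subalgebras \cite{Ka1} (see also \cite{De}) and computes the closures
of the resulting strata. For this it uses the smoothness and the orbit structure
of the De Concini--Procesi compactification \cite{DP}, a description of the real
orbits by extended signatures, and a computation of tangent maps. The later
paper \cite{EL2} treats the complex analogue $\fg\oplus\fg$, again starting from
a classification \cite{Ka2} and from \cite{DP}.

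We use none of these results. Instead we write down the equations of one open
subset of $\cL$. Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a triangular
decomposition, let $N^-=\exp\fn^-$, and let $\fa\subset\fh$ be the Euclidean
space spanned by the vectors $H_\alpha$ dual to the roots.

\begin{thm}
\label{thm-local}
The $G$-translates of the open set $\{\fl\in\cL:\fl\cap\fn^-=0\}$ cover $\cL$.
This open set is isomorphic to the product of $N^-$ with the variety of pairs
$(w,t)$, where $w\in O(\fa)$, $t=(t_{\alpha\beta})_{\alpha,\beta\in\Gamma}$ is a
Hermitian matrix, and
\[
t_{\alpha\beta}=0\quad\text{or}\quad wH_\alpha=H_\beta
\qquad\text{for each }\alpha,\beta\in\Gamma .
\]
\end{thm}

For $\fg=\mathfrak{sl}(2,\C)$ we have $w=\pm1$, $t\in\R$ and $t(w-1)=0$. The
solutions form a line and a point, which account for the two components
$\R P^3$ and $\C P^1$ of $\cL$.

The proof rests on one observation, which is used three times: a nonzero real
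combination of roots is never isotropic. It shows that the translates of the
open set cover $\cL$, that each $\fl$ in this set meets $\fh\oplus\fn^-$ in a
subalgebra containing a regular element, and that, once this element is
conjugated into $\fh$, the rest of $\fl$ is the graph of a homomorphism of
nilpotent Lie algebras. The matrix $t$ records this homomorphism on the simple
root vectors.

Several ideas are borrowed. The bundles in Theorem \ref{thm-main} and the
passage to $\fg\oplus\fg$ come from \cite{EL1,EL2}. Proving smoothness on a big
cell whose translates cover the variety is the method of De Concini and Procesi
\cite{DP}; see \cite{EJ} for an exposition. Proposition \ref{prop-slice} is a
local structure theorem in the sense of \cite{BLV}, and its proof by conjugating
a regular element is modeled on Knop's \cite{Kn}. Spherical subalgebras are
written as graphs in \cite{Br}, isometries between sets of simple roots and the
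associated homomorphisms go back to \cite{BD}, and subalgebras with $w=1$ appear
in \cite{Lu}. What seems to be new is that the big cell method applies to the
whole of the reducible variety $\cL$, with no prior knowledge of its points.

Section \ref{sec-prelim} fixes notation and introduces the complexification
$\LC$ of $\cL$. In Section \ref{sec-cell} we compute the big cell of $\LC$, and
in Section \ref{sec-geom} we deduce the geometry of the components of $\LC$.
Both theorems follow in Section \ref{sec-real} by taking real points.

\section{Preliminaries}
\label{sec-prelim}

All varieties are reduced. We use the textbook structure theory of semisimple
groups freely, and we write $g\cdot{}$ for adjoint actions.

\subsection{The complex variety $\LC$}

\begin{nota}
{\em
Let $r=|\Gamma|$. For $\lambda\in\fh^*$ define $H_\lambda\in\fh$ by
$\kappa(H_\lambda,\cdot)=\lambda$. Recall that $\kappa$ is positive definite on
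$\fa$. Choose root vectors $E_\alpha$ with $\kappa(E_\alpha,E_{-\alpha})=1$, so
that $[E_\alpha,E_{-\alpha}]=H_\alpha$, and a compact conjugation $\theta$ of
$\fg$, in such a way that $\theta E_\alpha=-E_{-\alpha}$ and $\theta|_{\fa}=-1$.

Put $D=G\times G$ and $\fd=\fg\oplus\fg$, with the invariant form
\[
\langle (x,y),(x',y')\rangle=\kappa(x,x')-\kappa(y,y').
\]
We use the triangular decomposition $\fd=\fu_-\oplus\fc\oplus\fu_+$, where
\[
\fu_-=\fn^-\oplus\fn^+,\qquad \fc=\fh\oplus\fh,\qquad \fu_+=\fn^+\oplus\fn^- .
\]
The Borel subalgebras $\fb_\pm=\fc+\fu_\pm$ satisfy $\fb_\pm^\perp=\fu_\pm$. Let
$U=\exp\fu_-\subset D$, and let $\fc_{\rm reg}$ be the set of elements of $\fc$
on which no root of $\fd$ vanishes.
}
\end{nota}

Let $\LC$ be the projective variety of complex Lagrangian (that is,
$n$-dimensional and isotropic) subalgebras of $\fd$. The map
$x\mapsto(x,\theta x)$ identifies $\fg$ with the real form of $\fd$ fixed by
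\[
\tau(x,y)=(\theta y,\theta x),
\]
and it pulls $\langle\,,\,\rangle$ back to $2i\,{\rm Im}\,\kappa$. Hence
complexification identifies $\cL$ with the set $\LC^\tau$ of real points of
$\LC$, and the Zariski topology of $\cL$ is induced by that of $\LC$. In the
same way $G=D^\tau$.

\subsection{Lagrangian subspaces and regular elements}
\label{sec-lin}

Let $\fe$ be a complex vector space of dimension $2z$ with a nondegenerate
symmetric form, and let $\Lag(\fe)$ be the variety of its Lagrangian subspaces
$W=W^\perp$. We recall the following facts \cite[pp.~102--103]{ACGH}. If $z=0$,
then $\Lag(\fe)$ is a point. Otherwise it has two connected components, each a
smooth projective $SO(\fe)$-orbit of dimension $z(z-1)/2$, and $W,W'$ lie in the
same component if and only if $z-\dim(W\cap W')$ is even. For $z\geq2$ the
$SO(\fe)$-module $\fe$ is irreducible, so the members of a component have no
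nonzero vector in common.

\begin{lem}
\label{lem-key}
Let $V\in\Lag(\fc)$ and $\lambda,\mu\in\fh^*$.

1) We have $\lambda(x)=\mu(y)$ for all $(x,y)\in V$ if and only if
$(H_\lambda,H_\mu)\in V$.

2) If $\lambda$ is a nonzero real combination of roots, then neither
$\lambda(x)$ nor $\lambda(y)$ vanishes identically on $V$. In particular $V$
meets $\fc_{\rm reg}$.
\end{lem}

\begin{pf}
Part 1) says that $V^\perp=V$. Part 2) follows, because $(H_\lambda,0)$ and
$(0,H_\lambda)$ are not isotropic.
\end{pf}

\begin{lem}
\label{lem-reg}
Let $\fv\subset\fu_-$ be a subalgebra normalized by $\fc$. Then
$(u,h)\mapsto u\cdot h$ is an isomorphism of varieties from
$\exp(\fv)\times\fc_{\rm reg}$ onto $\fc_{\rm reg}+\fv$.
\end{lem}

\begin{pf}
This is standard. Write $u=\exp v$, where $v\in\fv$ has root components $v_\nu$.
The $\fc$-component of $u\cdot h$ is $h$. Its $\nu$-component is $-\nu(h)v_\nu$
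plus a polynomial in $h$ and the components of $v$ of smaller height in
$\fu_-$. So we can solve for the $v_\nu$ recursively, dividing only by the
$\nu(h)$.
\end{pf}

\subsection{Subalgebras attached to an isometry}
\label{sec-isom}

For $S\subset\Gamma$, let $\fp_S^\pm=\fg_S\oplus\fz_S\oplus\fn_S^\pm$ be the
standard parabolic subalgebra of type $S$ and its opposite. Here $\fg_S$ and
$\fz_S$ are the derived algebra and the center of the Levi factor, and
$\dim\fz_S=z$. Let $P_S=P_S^+$ and $P_S^-$ be the corresponding subgroups of $G$.

An {\it isometry} is a bijection $d:S\to T$ between subsets of $\Gamma$ which
preserves inner products. By the isomorphism theorem there is a Lie algebra
isomorphism
\[
\gamma_d:\fg_S\to\fg_T,\qquad H_\alpha\mapsto H_{d\alpha},\quad
E_{\pm\alpha}\mapsto E_{\pm d\alpha}\quad(\alpha\in S).
\]
It preserves $\kappa$, since an invariant form on a semisimple Lie algebra is
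determined by its restriction to a Cartan subalgebra. So for every $g\in G_S$,
the graph of $\gamma_d\,g$ is a Lagrangian subalgebra of $\fg_S\oplus\fg_T$.
These graphs form one $(G_S\times G_T)$-orbit.

\begin{dfn}
\label{dfn-Z}
{\em
As in \cite{DP,EL1}, the {\it De Concini--Procesi compactification} $Z_d$ of
$G_S$ is the closure of $\{\gr(\gamma_d\,g):g\in G_S\}$ in the Grassmannian of
$\fg_S\oplus\fg_T$. If $S=T$ and $d^2={\rm id}$, we put $Z_{d,\R}=Z_d^\tau$.
}
\end{dfn}

Only this definition will be needed. Let $Q=P_S^+\times P_T^-$. Its Lie algebra
$\fq$ has nilradical $\fq^\perp=\fn_S^+\oplus\fn_T^-$, and $\fq/\fq^\perp$ is the
orthogonal sum of $\fg_S\oplus\fg_T$ and the center $\fz_S\oplus\fz_T$. Therefore
\begin{equation}
\label{eq-std}
\fl(\fm,W)=\fm\oplus W\oplus\fq^\perp,\qquad
\fm\in Z_d,\quad W\in\Lag(\fz_S\oplus\fz_T),
\end{equation}
defines a closed embedding of $Z_d\times\Lag(\fz_S\oplus\fz_T)$ into $\LC$. It is
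$Q$-equivariant, where $Q$ acts on the first factor through $G_S\times G_T$ and
trivially on the second.

Finally, let $\fh_d\subset\fc$ be the span of the vectors
$(H_\alpha,H_{d\alpha})$, $\alpha\in S$. Its orthogonal space in $\fc$ is
$\fh_d\oplus(\fz_S\oplus\fz_T)$. Thus the Lagrangian subspaces of $\fc$
containing $\fh_d$ are the spaces $\fh_d\oplus W$ with
$W\in\Lag(\fz_S\oplus\fz_T)$.

\section{The big cell of $\LC$}
\label{sec-cell}

In this section we determine the $U$-stable open set
\[
\Omega=\{\fl\in\LC:\ \fl\cap\fu_-=0\}=\{\fl\in\LC:\ \fl+\fb_-=\fd\}.
\]
The two descriptions agree because $\fl^\perp=\fl$.

\subsection{Reduction to a slice}

\begin{lem}
\label{lem-cover}
$\LC=D\cdot\Omega$.
\end{lem}

\begin{pf}
The complement of $D\cdot\Omega$ is projective and $D$-stable. If it is not
empty, then by Borel's fixed point theorem it contains some $\fl$ normalized by
$\fb_+$. The nonzero $\fc$-module $\fl\cap\fu_-$ contains a root vector
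$(E_{-\alpha},0)$ or $(0,E_\alpha)$. Bracketing with the opposite root vector,
which lies in $\fu_+$, we find that $\fl$ contains $(H_\alpha,0)$ or
$(0,H_\alpha)$. But these vectors are not isotropic.
\end{pf}

Define the {\it slice} $\cS=\{\fl\in\Omega:\ \fl\cap\fb_-\subset\fc\}$.

\begin{prop}
\label{prop-slice}
1) For $\fl\in\Omega$ there is a unique $u(\fl)\in U$ such that
$u(\fl)^{-1}\cdot\fl\in\cS$. The slice is closed in $\Omega$, and the action map
$U\times\cS\to\Omega$ is an isomorphism.

2) If $\fl\in\Omega$ lies in a subalgebra $\fq\supset\fc$, then
$u(\fl)\in\exp(\fu_-\cap\fq)$.
\end{prop}

\begin{pf}
For $\fl\in\Omega$ the map $\fl\to\fd/\fb_-$ is onto, so its kernels
$\fl\cap\fb_-$ form a vector bundle of rank $r$ over $\Omega$. The projection
$\fb_-\to\fc$ preserves the bracket and the form, and it is injective on
$\fl\cap\fb_-$. Hence $\fl\cap\fb_-$ is abelian, and its image in $\fc$ is
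Lagrangian. By Lemma \ref{lem-key}, some $\xi\in\fl\cap\fb_-$ projects to an
element $h\in\fc_{\rm reg}$. By Lemma \ref{lem-reg}, $\xi=u\cdot h$ for a unique
$u\in U$.

The abelian algebra $(u^{-1}\cdot\fl)\cap\fb_-$ contains the regular element
$h$, so it lies in $\fc$. Thus $u^{-1}\cdot\fl\in\cS$. Conversely, if $u_1\in U$
and $u_1^{-1}\cdot\fl\in\cS$, then
$u_1^{-1}\cdot\xi\in\fc\cap(h+\fu_-)=\{h\}$, so $u_1=u$. Locally on $\Omega$ we
can take $\xi$ to be an algebraic section of the vector bundle, so
$\fl\mapsto u(\fl)$ is a morphism. Its fiber over $1$ is $\cS$, and
$\fl\mapsto(u(\fl),u(\fl)^{-1}\cdot\fl)$ is inverse to the action map.

For 2), apply Lemma \ref{lem-reg} to $\xi\in h+(\fu_-\cap\fq)$.
\end{pf}

\subsection{Equations of the slice}

\begin{thm}
\label{thm-slice}
The slice $\cS$ is isomorphic to
\[
M=\{(V,t)\in\Lag(\fc)\times\C^{\Gamma\times\Gamma}:\
t_{\alpha\beta}\,(H_\alpha,H_\beta)\in V\ \text{ for all }\alpha,\beta\in\Gamma\}.
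\]
The subalgebra corresponding to $(V,t)$ is generated by $V$ and the elements
\begin{equation}
\label{eq-gen}
\Big(E_\alpha,\ \sum_{\beta\in\Gamma}t_{\alpha\beta}E_\beta\Big),\ \ \alpha\in\Gamma,
\qquad
\Big(\sum_{\alpha\in\Gamma}t_{\alpha\beta}E_{-\alpha},\ E_{-\beta}\Big),\ \ \beta\in\Gamma .
\end{equation}
For $(V,t)\in M$, the support $\{(\alpha,\beta):t_{\alpha\beta}\neq0\}$ of $t$ is
the graph of an isometry.
\end{thm}

\begin{pf}
Let $\fl\in\cS$ and $V=\fl\cap\fb_-\in\Lag(\fc)$. Then
$V\subset\fl\subset V^\perp=V\oplus\fu_+\oplus\fu_-$ and $\fl\cap\fu_-=0$. By
dimension, $\fl$ is the sum of $V$ and the graph of a linear map
$f:\fu_+\to\fu_-$. This graph is $\fl\cap(\fu_++\fu_-)$, so $f$ commutes with
${\rm ad}\,V$. Thus the matrix entry of $f$ between two root vectors is zero
unless their roots agree on $V$.

Let $\alpha,\beta$ be positive roots of $\fg$. By Lemma \ref{lem-key} with
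$\lambda=\alpha+\beta$, the entry from $(E_\alpha,0)$ to $(E_{-\beta},0)$
vanishes, and so does the entry from $(0,E_{-\alpha})$ to $(0,E_\beta)$. Hence
\begin{equation}
\label{eq-graph}
\fl=V\oplus\{(x,\phi x):x\in\fn^+\}\oplus\{(\psi y,y):y\in\fn^-\}
\end{equation}
for linear maps $\phi:\fn^+\to\fn^+$ and $\psi:\fn^-\to\fn^-$. The last two
summands are the subalgebras $\fl\cap(\fn^\pm\oplus\fn^\pm)$, so $\phi$ and
$\psi$ are Lie algebra homomorphisms. Since $\fl$ is isotropic, they are
transposes of each other:
\[
t_{\alpha\beta}:=\kappa(\phi E_\alpha,E_{-\beta})=\kappa(E_\alpha,\psi E_{-\beta}).
\]
This number is the entry of $f$ from $(E_\alpha,0)$ to $(0,E_\beta)$. If it is
nonzero, then $(H_\alpha,H_\beta)\in V$ by Lemma \ref{lem-key}.

The derived algebra of $\fn^\pm$ is spanned by the non-simple root vectors, and
homomorphisms preserve derived algebras. Applying this to $\phi$ and to $\psi$,
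we see that $t_{\alpha\beta}=0$ whenever exactly one of $\alpha,\beta$ is
simple. So with $t=(t_{\alpha\beta})_{\alpha,\beta\in\Gamma}$, the algebra $\fl$
is generated by $V$ and the elements (\ref{eq-gen}). We have obtained an
injective morphism $\cS\to M$. Its inverse is a morphism on the image: on
writing the root vectors as iterated brackets of simple ones, $\phi$ and $\psi$
become polynomials in $t$.

It remains to prove surjectivity. Let $(V,t)\in M$. If $(\alpha,\beta)$ and
$(\alpha',\beta')$ are in the support of $t$, then
$\kappa(H_\alpha,H_{\alpha'})=\kappa(H_\beta,H_{\beta'})$ because $V$ is
isotropic. It follows that $\alpha-\alpha'$ and $\beta-\beta'$ have the same
length, so the support is the graph of an isometry $d:S\to T$. Since
$V\supset\fh_d$, we have $V=\fh_d\oplus W$ with $W\in\Lag(\fz_S\oplus\fz_T)$. Let
$s$ be the element of the maximal torus of the adjoint group $G_S$ which acts on
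$E_\alpha$ by $t_{\alpha,d\alpha}$ for each $\alpha\in S$. The Lagrangian
subalgebra
\begin{equation}
\label{eq-point}
\fl(\gr(\gamma_d\,s),W)
\end{equation}
has the form (\ref{eq-graph}), where $\phi$ is $\gamma_d\,s$ on $\fn^+\cap\fg_S$
and zero on $\fn_S^+$, while $\psi$ is $(\gamma_d\,s)^{-1}$ on $\fn^-\cap\fg_T$
and zero on $\fn_T^-$. So it lies in $\cS$ and maps to $(V,t)$.
\end{pf}

From now on we identify $\cS$ with $M$.

\section{Geometry of $\LC$}
\label{sec-geom}

\begin{nota}
{\em
Let $d:S\to T$ be an isometry, let $\Lambda$ be a connected component of
$\Lag(\fz_S\oplus\fz_T)$, and let $Q$ be as in Section \ref{sec-isom}. Let
$F\cong Z_d\times\Lambda$ be the set of subalgebras (\ref{eq-std}) with
$W\in\Lambda$, and put
\begin{align*}
X(d,\Lambda)&=D\cdot F,\\
M(d,\Lambda)&=\{(\fh_d\oplus W,\,t):\ W\in\Lambda,\ t\text{ is supported in the graph of }d\}
\ \cong\ \Lambda\times\C^S .
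\end{align*}
Let $M^\circ(d,\Lambda)\cong\Lambda\times(\C^*)^S$ be the part of $M(d,\Lambda)$
where the support of $t$ is the whole graph of $d$.
}
\end{nota}

The set $F$ is closed, irreducible and $Q$-stable, and $D/Q$ is projective, so
$X(d,\Lambda)$ is closed and irreducible. By Theorem \ref{thm-slice}, $M$ is the
union of the finitely many closed subvarieties $M(d,\Lambda)$.

\subsection{Smoothness and the fibration}

\begin{thm}
\label{thm-X}
Let $X=X(d,\Lambda)$.

1) $X\cap\Omega=U\cdot M(d,\Lambda)\cong U\times\Lambda\times\C^S$. Consequently
$X=D\cdot M(d,\Lambda)$, and $X$ is smooth of dimension $n+z(z-3)/2$.

2) Each $\fl\in X$ lies in exactly one conjugate $\pi(\fl)$ of $\fq$. The map
$\pi:X\to D/Q$ is a $D$-equivariant algebraic fiber bundle, and
$\pi^{-1}(\fq)=F\cong Z_d\times\Lambda$.
\end{thm}

\begin{pf}
1) The set $M^\circ=M^\circ(d,\Lambda)$ consists of the subalgebras
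(\ref{eq-point}) with $W\in\Lambda$ and $s$ in the maximal torus of $G_S$. An
element of $U\cap Q$ with image $(u_1,u_2)\in G_S\times G_T$ replaces $s$ by
$(\gamma_d^{-1}u_2\gamma_d)\,s\,u_1^{-1}$. Here $u_1$ runs over the negative
maximal unipotent subgroup of $G_S$ and $u_2$ over the positive one of $G_T$, so
these products fill a dense Bruhat cell of $G_S$. Thus $(U\cap Q)\cdot M^\circ$
is dense in $F$. As $UQ$ is dense in $D$, the set $U\cdot M^\circ$ is dense in
$X$. Therefore $X\cap\Omega$ is the closure of $U\cdot M^\circ$ in
$\Omega\cong U\times M$, which is $U\cdot M(d,\Lambda)$. This is smooth of
dimension $(n-r)+z(z-1)/2+(r-z)$, and its translates cover $X$ by Lemma
\ref{lem-cover}.

2) Each $\fl\in X$ lies in some conjugate $g\cdot\fq$. Suppose that
$\fl\in\Omega$. Then $g\cdot\fq+\fb_-=\fd$, so $gQ$ lies in the open Bruhat cell
$UQ/Q$, and we may take $g\in U$. Part 2) of Proposition \ref{prop-slice},
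applied to $g^{-1}\cdot\fl\subset\fq$, gives
$g^{-1}u(\fl)=u(g^{-1}\cdot\fl)\in Q$. So
\[
g\cdot\fq=u(\fl)\cdot\fq .
\]
This shows that $\pi$ is well defined and is a morphism on $X\cap\Omega$, and by
translation on all of $X$. It is clearly equivariant. Since $X=D\cdot F$ and $Q$
is the normalizer of $\fq$, we get $\pi^{-1}(\fq)=Q\cdot F=F$. Local sections of
$D\to D/Q$ now trivialize $\pi$.
\end{pf}

For $S=\Gamma$ we have $X=Z_d$, so part 1) includes the smoothness of the
De Concini--Procesi compactification of $G$.

\subsection{Inclusions}

\begin{prop}
\label{prop-incl}
Let $(d,\Lambda)$ and $(d',\Lambda')$ be distinct pairs, with $d:S\to T$. Then
$X(d,\Lambda)\subset X(d',\Lambda')$ if and only if $|S|=r-1$, the map $d'$ is an
isometry of $\Gamma$ extending $d$, and
$\Lambda=\{\fh_{d'}\cap(\fz_S\oplus\fz_T)\}$.
\end{prop}

\begin{pf}
By Theorem \ref{thm-X}, the inclusion is equivalent to
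$M(d,\Lambda)\subset M(d',\Lambda')$. This means that $d'$ extends $d$ and that
every $\fh_d\oplus W$ with $W\in\Lambda$ equals $\fh_{d'}\oplus W'$ for some
$W'\in\Lambda'$. If $d'=d$, this forces $\Lambda'=\Lambda$, which is excluded. If
$d'$ is a proper extension of $d$, then $\fh_{d'}=\fh_d\oplus W_0$, where
$W_0=\fh_{d'}\cap(\fz_S\oplus\fz_T)\neq0$, and the inclusion implies that every
$W\in\Lambda$ contains $W_0$. By Section \ref{sec-lin} we must have $z=1$, so
$d'$ is defined on all of $\Gamma$ and $\Lambda=\{W_0\}$. The converse follows
from the same equality $\fh_{d'}=\fh_d\oplus W_0$.
\end{pf}

\section{The real variety $\cL$}
\label{sec-real}

We use the following standard fact.

\begin{quote}
$(*)$ If a smooth irreducible complex variety $Y$ is defined over $\R$ and has a
real point, then $Y(\R)$ is a manifold of dimension $\dim_\C Y$ and is Zariski
dense in $Y$.
\end{quote}

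\noindent
Indeed, by the implicit function theorem, $Y(\R)\subset Y$ looks like
$\R^m\subset\C^m$ in holomorphic coordinates near a real point.

\subsection{Real points of the big cell}

We first describe the real Lagrangian subspaces of $\fz_S$. Put
$\fa_S=\fa\cap\fz_S$. For the form ${\rm Im}\,\kappa$, the space $\fz_S$ is the
orthogonal sum of the positive definite space $(i+1)\fa_S$ and the negative
definite space $(i-1)\fa_S$. So its Lagrangian subspaces are the graphs
\[
V_w=\{(i+1)a+(i-1)wa:\ a\in\fa_S\},\qquad w\in O(\fa_S).
\]
The codimension of $V_w\cap V_1\cong\ker(w-1)$ in $V_1=i\fa_S$ is even exactly
when $\det w=1$. By Section \ref{sec-lin}, the components of
$\Lag(\fz_S\oplus\fz_S)$ can therefore be labeled $\Lambda_\epsilon$ in such a
way that
\begin{equation}
\label{eq-O}
\Lambda_\epsilon^\tau=\{V_w:\det w=\epsilon\}\cong O^\epsilon(z).
\end{equation}
Each of them has a real point, and so is $\tau$-stable. The diagonal of
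$\fz_S\oplus\fz_S$ is the complexification of $V_1$, and lies in $\Lambda_1$.

\medskip\noindent
{\bf Proof of Theorem \ref{thm-local}.}
The conjugation $\tau$ preserves $\fc$ and $\fu_\pm$, and $\fu_-$ is the
complexification of $\fn^-$. So the open set in the theorem is $\Omega^\tau$, and
$\Omega^\tau\cong N^-\times M^\tau$ by Proposition \ref{prop-slice}. For
$\fl\in\cL$, the Zariski open set $\{g\in D:g\cdot\fl\in\Omega\}$ is nonempty by
Lemma \ref{lem-cover}, so it meets $G$ by $(*)$. Hence
\begin{equation}
\label{eq-cover}
\cL=G\cdot\Omega^\tau=G\cdot M^\tau .
\end{equation}
Applying $\tau$ to the generators (\ref{eq-gen}) gives
\begin{equation}
\label{eq-tau}
\tau(V,t)=(\tau V,t^*),
\end{equation}
where $t^*$ is the conjugate transpose. So $(V,t)$ is real if and only if $t$ is
Hermitian and $V$ is the complexification of some $V_w$ with $w\in O(\fa)$. By
Lemma \ref{lem-key}, such a $V$ contains $(H_\alpha,H_\beta)$ if and only if
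$\alpha(v)=\beta(\theta v)$ for all $v\in V_w$, that is,
\[
(i+1)\alpha(a)+(i-1)\alpha(wa)=(i-1)\beta(a)+(i+1)\beta(wa)\qquad\text{for all }a\in\fa.
\]
This says that $wH_\alpha=H_\beta$ and $wH_\beta=H_\alpha$. As the support of $t$
is symmetric, we obtain the conditions in the theorem.
\hfill{\bf Q.E.D.}

\subsection{The components of $\cL$}

\noindent
{\bf Proof of Theorem \ref{thm-main}.}
For a Lagrangian datum $(S,\epsilon,d)$, put $X=X(d,\Lambda_\epsilon)$ and
\[
\cX(S,\epsilon,d)=X\cap\cL=X^\tau .
\]
This is a $G$-stable algebraic subset of $\cL$.

1) We have $\tau\fh_d=\fh_{d^{-1}}=\fh_d$. So by (\ref{eq-O}) and
(\ref{eq-tau}), $M(d,\Lambda_\epsilon)$ is $\tau$-stable, and its real points
form the nonempty connected set $O^\epsilon(z)\times\R^{|S|}$. By Theorem
\ref{thm-X}, $X=D\cdot M(d,\Lambda_\epsilon)$ is then $\tau$-stable, smooth and
irreducible, and it has a real point. By $(*)$, $X^\tau$ is Zariski dense in
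$X$, hence irreducible, and it is smooth of dimension $n+z(z-3)/2$. By
(\ref{eq-cover}) it equals $G\cdot M(d,\Lambda_\epsilon)^\tau$, so it is
connected.

2) The $\tau$-stable conjugates of $\fq=\fp_S^+\oplus\theta\fp_S^+$ are the
algebras $\fp\oplus\theta\fp$ with $\fp$ conjugate to $\fp_S^+$, so
$(D/Q)^\tau=G/P_S$. By the uniqueness in Theorem \ref{thm-X}, $\pi$ commutes with
$\tau$. Thus it restricts to a $G$-equivariant map $X^\tau\to G/P_S$ with fiber
$F^\tau$, which is trivialized by local sections of $G\to G/P_S$. Since $\tau$
preserves $\fg_S\oplus\fg_S$, $\fz_S\oplus\fz_S$ and $\fq^\perp$, we have
\[
F^\tau\cong Z_d^\tau\times\Lambda_\epsilon^\tau\cong Z_{d,\R}\times O^\epsilon(z).
\]

3) If $(V,t)\in M^\tau$, then $t$ is Hermitian, so its support is the graph of an
isometry $d$ with $d^{-1}=d$. Hence $(V,t)\in M^\circ(d,\Lambda_\epsilon)$ for
some Lagrangian datum. By (\ref{eq-cover}), the finitely many irreducible closed
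sets $\cX(S,\epsilon,d)$ cover $\cL$, so the components of $\cL$ are the maximal
ones among them.

By Zariski density, the inclusions among these sets are the same as among the
varieties $X(d,\Lambda_\epsilon)$. By Proposition \ref{prop-incl}, they are
distinct, and $\cX(S,\epsilon,d)$ fails to be maximal exactly when $z=1$, the map
$d$ extends to a diagram automorphism $d'$ of $\Gamma$, and
$\fh_{d'}\cap(\fz_S\oplus\fz_S)\in\Lambda_\epsilon$. Such a $d'$ fixes the one
simple root outside $S$. It is therefore an involution, and it fixes the
corresponding fundamental coweight, which spans $\fz_S$. So
$\fh_{d'}\cap(\fz_S\oplus\fz_S)$ is the diagonal, and the last condition says
that $\epsilon=1$. Thus the non-maximal sets are those with inessential data.
\hfill{\bf Q.E.D.}

\begin{rem}
{\em
We compare with the notation of \cite{EL1}. The real form $\fg_S^\sigma$ fixed by
a conjugation $\sigma$ of $\fg_S$ complexifies to the graph of $\theta\sigma$.
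The stratum $\cL(S,\epsilon,d)$ of \cite{EL1} consists of the conjugates of the
subalgebras $\fg_S^\sigma\oplus V_w\oplus\fn_S^+$ with
$\theta\sigma\in\gamma_dG_S$ and $\det w=\epsilon$. It lies in
$\cX(S,\epsilon,d)$, and by (\ref{eq-point}) it contains the dense subset
$G\cdot M^\circ(d,\Lambda_\epsilon)^\tau$. So
$\cX(S,\epsilon,d)=\overline{\cL(S,\epsilon,d)}$, in both the classical and the
Zariski topology. The proof of 3) shows that the strata cover $\cL$, which is
Karolinsky's classification.

The requirement that $d$ preserve inner products, and not only the Dynkin diagram
of $S$, is made explicit in \cite{EL2}. Without it, the real forms of type $d$
are not isotropic for the Killing form of $\fg$.
}
\end{rem}

\begin{exam}
{\em
Theorem \ref{thm-local} also shows how the components meet. Let
$\fg=\mathfrak{sl}(3,\C)$, so that $N^-\cong\R^6$ and $w\in O(2)$. The locus $t=0$
consists of two circles. The plane of real diagonal matrices $t$ is attached to
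the circle of rotations at $w=1$. Three pieces are attached to the circle of
reflections: the plane of off-diagonal Hermitian matrices at the reflection
exchanging the two simple roots, and a line at each of the two reflections fixing
a simple root. Hence $\cL$ has two irreducible components of dimension $8$ and
four of dimension $7$.
}
\end{exam}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris,
{\it Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[BD]{BD} A. Belavin and V. Drinfeld, Triangle equations and simple Lie
algebras, {\it Soviet Sci. Rev. Sect. C} {\bf 4} (1984), 93--165.

\bibitem[Br]{Br} M. Brion, Vers une g\'en\'eralisation des espaces
sym\'etriques, {\it J. Algebra} {\bf 134} (1990), 115--143.

\bibitem[BLV]{BLV} M. Brion, D. Luna and Th. Vust, Espaces homog\`enes
sph\'eriques, {\it Invent. Math.} {\bf 84} (1986), 617--632.

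\bibitem[DP]{DP} C. De Concini and C. Procesi, Complete symmetric varieties, in
{\it Invariant theory}, Lecture Notes in Math. {\bf 996}, Springer, 1983, 1--44.

\bibitem[De]{De} P. Delorme, Classification des triples de Manin pour les
alg\`ebres de Lie r\'eductives complexes, arXiv:math/0003123.

\bibitem[Dr]{Dr} V. Drinfeld, On Poisson homogeneous spaces of Poisson--Lie
groups, {\it Theoret. and Math. Phys.} {\bf 95} (1993), 524--525.

\bibitem[EJ]{EJ} S. Evens and B. F. Jones, On the wonderful compactification,
arXiv:0801.0456.

\bibitem[EL1]{EL1} S. Evens and J.-H. Lu, On the variety of Lagrangian
subalgebras, I, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 34} (2001), 631--668.
Numbering refers to arXiv:math/9909005.

\bibitem[EL2]{EL2} S. Evens and J.-H. Lu, On the variety of Lagrangian
subalgebras, II, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 39} (2006), 347--379.

\bibitem[Ka1]{Ka1} E. Karolinsky, A classification of Poisson homogeneous spaces
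of compact Poisson--Lie groups (in Russian), {\it Mat. Fiz. Anal. Geom.} {\bf 3}
(1996), 274--289.

\bibitem[Ka2]{Ka2} E. Karolinsky, A classification of Poisson homogeneous spaces
of complex reductive Poisson--Lie groups, arXiv:math/9901073.

\bibitem[Kn]{Kn} F. Knop, The asymptotic behavior of invariant collective motion,
{\it Invent. Math.} {\bf 116} (1994), 309--328.

\bibitem[Lu]{Lu} J.-H. Lu, Classical dynamical $r$-matrices and homogeneous
Poisson structures on $G/H$ and $K/T$, arXiv:math/9909004.

\end{thebibliography}

\end{document}
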